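# Dual complexes of Type III degenerations of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that only an exponentially small proportion of the triangulations of the two-sphere are dual complexes of Kulikov degenerations of K3 surfaces, and that some triangulations with all degrees equal to 5, 6 or 7 do not occur. We also give a finite criterion that decides whether a given triangulation occurs.

## 1. Introduction

By the work of Kulikov [Ku] and Persson–Pinkham [PP], a maximally unipotent degeneration of projective K3 surfaces has, after a base change, a semistable model with trivial canonical bundle. Its central fiber is a union of rational surfaces whose dual complex triangulates $S^2$.

In this paper a *triangulation* is a simplicial complex homeomorphic to $S^2$. We call it *Kulikov* if it is the dual complex of a Type III Kulikov degeneration. Analytic families are allowed, so our negative results also apply to algebraic and projective ones.

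**Question 1.1.** Is every triangulation Kulikov? If not, which ones are?

Every triangulation with all vertex degrees at most 6 is Kulikov, since one can take all double curves to be $(-1)$-curves. This is the "minus one form" of Miranda–Morrison [MM], which Laza [La] related to Thurston's classification of such triangulations. Friedman–Scattone [FS] classified Type III fibers up to deformations and elementary modifications, but the latter change the triangulation.

For a fixed triangulation, Friedman's smoothing theorem [Fr83] reduces Question 1.1 to finding suitable self-intersection numbers for the double curves, with no bound on their size. We know of no earlier example for which this was shown to be impossible. Our main result is:

**Theorem 1.2.**

1. *A triangulation with $n$ vertices is Kulikov if and only if it has an admissible labelling (Definition 2.2) with all labels of absolute value at most $6n+10$. In particular, the property is decidable and lies in NP.*
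2. *There are infinitely many flag triangulations with all degrees in $\{5,6,7\}$ that are not Kulikov.*
3. *For all large $n$, the proportion of Kulikov triangulations among the isomorphism classes of triangulations with $n$ vertices is less than $0.987^n$.*

Thus the degree bound 6 above is best possible. Part (3) comes from an obstruction that is visible on a single face and has a sharp constant.

**Theorem 1.3.** *A Kulikov triangulation has at most 24 faces whose vertices have degrees $3,4,5$, and this bound is attained.*

A related problem asks which triangulations underlie smooth complete fans in $\mathbb R^3$. Suyama [Su] showed that all those with at most 18 vertices do. In the projective case Delaunay [De] showed that a vertex of degree at most 4 is necessary; see also [Ay]. Our results do not settle that problem. We also do not determine the smallest non-Kulikov triangulation or the exact exponential rate in Theorem 1.2(3).

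The method is as follows. The dual complex of a Kulikov degeneration has an integral-affine structure with at most 24 singular points [GHK, En, AET], and away from them it looks like a unimodular lattice triangulation of the plane. We exhibit small discs that cannot be drawn in the lattice, so that each copy of one must contain a singular point. For the finite criterion, we show that a very large self-intersection number propagates along a closed path of edges, along which it can then be lowered.

Section 2 recalls the dictionary between degenerations and labelled triangulations. Section 3 bounds the labels, Section 4 gives the obstructions, and Section 5 contains the examples. We count triangulations in Section 6 and prove the main theorems in Section 7. The ground field is $\mathbb C$.

## 2. Kulikov models and labelled triangulations

### 2.1. Anticanonical pairs

**Definition 2.1.** An *anticanonical pair* $(V,D)$ consists of a smooth projective rational surface $V$ and a cycle $D=D_1+\dots+D_k\in|-K_V|$ of $k\ge3$ smooth rational curves. Its *cycle* is the sequence $(a_1,\dots,a_k)$ with $a_i=-D_i^2$, taken up to rotation and reflection. Its *charge* is
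$$Q=12-3k+\sum a_i .$$

One has $Q\ge0$, with equality exactly when $(V,D)$ is a toric surface with its boundary [Fr15, 2.7]. By Noether's formula the Picard number of $V$ is $k+Q-2$.

Blowing up a smooth point of $D_i$ raises $a_i$ by one; this is an *internal blow-up*. Blowing up a node replaces adjacent entries $(a,b)$ by $(a+1,1,b+1)$; this is a *corner blow-up*.

### 2.2. Admissible labellings

**Definition 2.2.** An *admissible labelling* of a triangulation $T$ assigns an integer $a_{vw}$ to each oriented edge $vw$, so that:

1. $a_{vw}+a_{wv}=2$ for every edge;
2. for every vertex $v$, the labels $a_{vw}$, read around the link of $v$, form the cycle of an anticanonical pair.

We write $Q(v)$ for the charge of this cycle and call $v$ *toric* if $Q(v)=0$.

We use the following known result; see [Fr83, FS] and the formulation in [AET, §2.3].

**Proposition 2.3.** *A triangulation is Kulikov if and only if it has an admissible labelling.*

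Here $-a_{vw}$ is the self-intersection of the double curve $V_v\cap V_w$ on the component $V_v$. Necessity follows from adjunction and the triple point formula. Conversely, the pairs can be chosen and glued to form a $d$-semistable surface, which is smoothable by Friedman's theorem.

**Lemma 2.4** ([FM, Prop. 3.7]). *An admissible labelling satisfies $\sum_vQ(v)=24$. Hence at most 24 vertices are not toric.*

*Proof.* With $n$ vertices there are $e=3n-6$ edges, and the sum is $12n-6e+2e=24$. ∎

An admissible labelling defines an integral-affine structure away from the vertices. Each face is a unimodular triangle, and two faces $vwp$, $vwq$ are placed in a common chart so that
$$p+q=a_{vw}\,w+a_{wv}\,v. \tag{2.1}$$
This structure extends over the toric vertices. Conversely, in a unimodular triangulation of a lattice polygon, (2.1) defines labels with $a_{vw}+a_{wv}=2$, and every interior vertex is toric.

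### 2.3. Short toric cycles

**Lemma 2.5.** *The toric cycles of length $k\le6$ are the following, where $p\in\mathbb Z$.*

| $k$ | cycles |
|---|---|
| 3 | $(-1,-1,-1)$ |
| 4 | $(0,p,0,-p)$ |
| 5 | $(0,p,1,1,1-p)$ |
| 6 | $(p,1,1,2-p,1,1)$, $\ (0,p,1,2,1,2-p)$, $\ (0,p,2,1,2,1-p)$ |

*Proof.* A smooth complete toric surface other than $\mathbb P^2$ is obtained from a Hirzebruch surface by corner blow-ups [Fu, §2.5]. Its boundary therefore consists of two sections and two fibers. The fibers with at most three components are $(0)$, $(1,1)$, $(1,2,1)$ and $(2,1,2)$. The equation $Q=0$ determines the sum of the entries of the two sections. ∎

**Corollary 2.6.** *Consider a toric cycle of length $k$.*

1. *If $k=4$, every entry adjacent to a nonzero entry is zero.*
2. *If $k=5$, no two adjacent entries are both at least 2. Three consecutive entries $(l,b,r)$ determine the cycle, and they satisfy*
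$$l+r=1\ \text{ if } b=0,\qquad 1\in\{l,r\}\ \text{ if } b=1,\qquad \{l,r\}=\{0,1\}\ \text{ otherwise.}$$
3. *If $k=6$ and $(l,m,m',r)$ are consecutive entries with $m\ge3$ and $m'\ge2$, then $(l,m',r)=(0,2,1)$.*

*Proof.* Three consecutive entries determine five consecutive rays of the fan, which is the whole fan when $k=5$. The remaining statements are read off from the table. ∎

## 3. Bounding the labels

### 3.1. Contraction to a Hirzebruch surface

Let $(V,D)$ be an anticanonical pair with $V\neq\mathbb P^2$, and choose a birational morphism $V\to\mathbb F_e$. A $(-1)$-curve has anticanonical degree one, so it is either a boundary component or meets the boundary transversally in one smooth point. Hence the morphism is a composition of corner and internal blow-ups. The image $\bar D$ is an anticanonical cycle, possibly of length 1 or 2.

Write $\sigma$ for a section with $\sigma^2=-e$ and $f$ for a fiber, so that $\bar D\sim2\sigma+(e+2)f$. There are two cases.

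* **(B)** $\bar D$ contains an irreducible bisection. Then it is a nodal curve of square 8, or the union of a bisection of square 4 and a fiber.
* **(S)** $\bar D$ consists of two sections $\bar C,\bar C'$ and $j\le2$ fibers. Then $\bar C\cdot\bar C'=2-j$, and $(\bar C-\bar C')^2=0$ gives
$$\bar C^2+\bar C'^2=4-2j. \tag{3.1}$$

Both configurations in (B) occur on $\mathbb F_0$. Every integer solution of (3.1) also occurs. If one of the squares is $-e\le0$, take $\sigma\subset\mathbb F_e$, together with $j$ fibers and a general member of the base point free system $|\sigma+(e+2-j)f|$. The remaining solutions $(1,1)$, $(1,3)$ and $(2,2)$ occur on $\mathbb F_1$, $\mathbb F_1$ and $\mathbb F_0$ respectively.

**Lemma 3.1.** *Let $C$ be a component of $D$ with $C^2\ge9$. Then every other component has square at most 0. Moreover, there is a component $C'$ such that:*

1. *$C'^2\le4-C^2$;*
2. *lowering $C^2$ by one and raising $C'^2$ by one gives the cycle of another anticanonical pair.*

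*Proof.* The curve $C$ is not contracted by $V\to\mathbb F_e$, and its image satisfies $\bar C^2\ge C^2\ge9$. So we are in case (S), with $\bar C$ one of the sections. By (3.1) we have $\bar C'^2\le4-C^2\le-5$. Hence $\bar C'=\sigma$ and $e\ge5$. The strict transform $C'$ of $\sigma$ satisfies (1), and all remaining components lie in fibers.

For (2), start from the configuration of type (S) on $\mathbb F_{e-1}$ that contains the negative section and $j$ fibers. Its sections have squares $\bar C^2-1$ and $\bar C'^2+1$. Now perform the same sequence of corner and internal blow-ups. ∎

### 3.2. Lowering the labels along a closed path

**Proposition 3.2.** *A Kulikov triangulation with $n$ vertices has an admissible labelling with*
$$-6n-8\le a_{vw}\le6n+10$$
*for all oriented edges $vw$.*

*Proof.* Choose an admissible labelling that minimizes $\sum|a_{vw}|$. Since $a_{vw}+a_{wv}=2$, it suffices to prove the lower bound.

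Call a vertex $v$ *large* if $a_{vw}\le-9$ for some $w$. By Lemma 3.1 this $w$ is unique. We call $vw$ the *incoming* edge of $v$ and put $m(v)=-a_{vw}$. For each large vertex, fix a component $C'$ as in the lemma and call the corresponding edge *outgoing*. If $vv'$ is the outgoing edge of $v$, then
$$a_{v'v}=2-a_{vv'}\le-(m(v)-6).$$
So if $m(v)\ge15$, then $v'$ is large, its incoming edge is $v'v$, and $m(v')\ge m(v)-6$.

Suppose that $m(v_0)\ge6n+9$ for some $v_0$. Following outgoing edges gives large vertices $v_0,v_1,\dots,v_n$, two of which coincide. We obtain a simple closed path of large vertices, each of whose edges is outgoing at its initial vertex and incoming at its terminal vertex.

At every vertex of this path, raise the incoming label by one and lower the outgoing label by one. The sum of the two labels on each edge is unchanged. By Lemma 3.1(2), the new labelling is admissible. The incoming labels were negative and the outgoing ones positive, so $\sum|a_{vw}|$ has decreased. This is a contradiction. ∎

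## 4. Configurations that carry charge

In this section $T$ is a triangulation. Whenever we speak of toric vertices, an admissible labelling of $T$ is understood.

### 4.1. Tails

**Definition 4.1.** A *tail* is a face $cuv$ with $\deg c=3$, $\deg u=4$ and $\deg v=5$.

The links of the vertices of a tail have the form
$$\operatorname{lk}(c)=(u,v,x),\qquad \operatorname{lk}(u)=(c,v,y,x),\qquad \operatorname{lk}(v)=(x,c,u,y,z).$$
So $c,u,v$ are the interior vertices of a disc bounded by the 3-cycle $xyz$.

Conversely, any face of a triangulation can be replaced by this disc in six ways, one for each way of naming its vertices $x,y,z$. We call this operation *inserting a tail*.

**Lemma 4.2.** *If $T$ has at least 7 vertices, then distinct tails are disjoint.*

*Proof.* The complementary disc bounded by $xyz$ is not a face, so each of $x,y,z$ has a neighbor in its interior. Hence $\deg x\ge6$, $\deg y\ge5$ and $\deg z\ge4$.

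It follows that $c$ is the only vertex of degree 3 adjacent to $u$ or to $v$, and that $u,v$ are the only neighbors of $c$ of degree at most 5. So each of the three vertices determines the tail. ∎

**Proposition 4.3.** *Every tail contains a vertex that is not toric.*

*Proof.* Suppose that $c,u,v$ are toric. All labels at $c$ equal $-1$, so $a_{uc}=a_{vc}=3$. Corollary 2.6(1) at $u$ gives $a_{uv}=0$, hence $a_{vu}=2$. The cycle at $v$ then has adjacent entries 3 and 2, which contradicts Corollary 2.6(2). ∎

### 4.2. Caps

The next obstruction involves no vertices of degree less than 5. Indices are taken modulo 5.

**Definition 4.4.** A *cap* consists of eleven vertices $o,u_1,\dots,u_5,w_1,\dots,w_5$ such that
$$\operatorname{lk}(o)=(u_1,\dots,u_5),\qquad \operatorname{lk}(u_i)=(u_{i-1},o,u_{i+1},w_i,w_{i-1}),\qquad \deg w_i=6.$$

Thus a cap is an icosahedron with one open vertex star removed, whose boundary vertices have degree 6 in $T$.

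**Proposition 4.5.** *Every cap contains a vertex that is not toric.*

*Proof.* Suppose that all eleven vertices are toric. Write the cycle at $u_i$ as $(l_i,b_i,r_i,x_i,y_i)$, in the order of the link above. Then
$$r_i+l_{i+1}=2,\qquad a_{w_iu_i}=2-x_i,\qquad a_{w_iu_{i+1}}=2-y_{i+1}.$$

By Lemma 2.5 we may number the vertices so that the cycle at $o$ is $(1-p,0,p,1,1)$. Then
$$(b_1,\dots,b_5)=(1+p,\ 2,\ 2-p,\ 1,\ 1).$$

We now apply Corollary 2.6(2) repeatedly. Since $b_2=2$, we have $\{l_2,r_2\}=\{0,1\}$. The reflection fixing $u_2$ exchanges $l_2$ with $r_2$ and replaces $p$ by $1-p$. So we may assume $(l_2,r_2)=(1,0)$.

Then $r_1=1$ and $l_3=2$. The latter forces $b_3\in\{0,1\}$, that is, $p\in\{1,2\}$. In both cases $b_1\ge2$. We obtain in turn $l_1=0$, $r_5=2$, $l_5=1$ and $r_4=1$.

*Case $p=2$.* Here $b_3=0$, so $r_3=-1$ and $l_4=3$. The cycles at $u_4$ and $u_5$ are
$$(3,1,1,-2,0),\qquad(1,1,2,0,-1).$$
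So the labels from $w_4$ to $u_4$ and $u_5$ are 4 and 3. This contradicts Corollary 2.6(3).

*Case $p=1$.* Here $b_3=1$, so $r_3=1$ and $l_4=1$. The cycles at $u_2,u_3,u_4$ are
$$(1,2,0,-1,1),\qquad(2,1,1,-1,0),\qquad(1,1,1,0,0).$$
For $i=2$ and $i=3$, the labels from $w_i$ to $u_i$ and $u_{i+1}$ are therefore 3 and 2. By Corollary 2.6(3), the labels from $w_i$ to $w_{i-1},u_i,u_{i+1},w_{i+1}$ are $0,3,2,1$. Hence
$$a_{w_2w_3}+a_{w_3w_2}=1+0\neq2,$$
a contradiction. ∎

### 4.3. A congruence obstruction

Let $K(T_0)$ denote the triangulation obtained from $T_0$ by adding a vertex of degree 3 in every face.

**Proposition 4.6.** *If $K(T_0)$ is Kulikov, then all but at most 72 vertices of $T_0$ have degree in $T_0$ divisible by 6.*

*Proof.* Each new vertex has three neighbors. So by Lemma 2.4, for all but at most 72 old vertices $v$, both $v$ and all its new neighbors are toric.

Let such a vertex $v$ have degree $k$ in $T_0$. The primitive vectors of its fan alternate as $\rho_0,\tau_0,\rho_1,\tau_1,\dots$, with indices modulo $k$, where the $\tau_i$ point to new vertices. The label of each $\tau_i$ is 3. Thus, for some integers $s_i$,
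$$\rho_i+\rho_{i+1}=3\tau_i,\qquad \tau_{i-1}+\tau_i=s_i\rho_i .$$
Hence $\rho_{i+1}=(3s_i-2)\rho_i-\rho_{i-1}$.

All the $\rho_i$ therefore lie in $\Lambda=\mathbb Z\rho_0\oplus\mathbb Z\rho_1$, and $\rho_{i+1}\equiv\rho_i-\rho_{i-1}\pmod{3\Lambda}$. This sequence has minimal period 6 in $\Lambda/3\Lambda$, so 6 divides $k$. ∎

## 5. Constructions

The *$r$-fold subdivision* of a triangulation cuts each face into $r^2$ triangles in the standard way.

### 5.1. Triangulations that are not Kulikov

**Example 5.1.** A triangulation with 15 vertices has 26 faces. Insert tails into 25 of them. The result has 90 vertices, and it is not Kulikov by Lemma 2.4 and Proposition 4.3.

**Construction 5.2.** We glue three kinds of pieces, all bounded by chordless 5-cycles.

* $H$ is the 3-fold subdivision of the icosahedron with the open stars of its twelve vertices of degree 5 removed. It has twelve disjoint boundary cycles. Its boundary vertices have degree 5 and its other vertices have degree 6.
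* $A$ is the icosahedron with the open stars of two opposite vertices removed. It is an annulus with all vertices of degree 4.
* $C$ is the icosahedron with one open vertex star removed. Its boundary vertices have degree 4 and its other vertices have degree 5.

Join $h\ge3$ copies of $H$ in a row by $h-1$ copies of $A$. To each of the remaining $10h+2$ boundary cycles attach a copy of $A$, followed by a copy of $C$. Call the resulting triangulation $T_h$.

**Proposition 5.3.** *The triangulation $T_h$ is flag, has all degrees in $\{5,6,7\}$, and is not Kulikov.*

*Proof.* Gluing boundary vertices of degrees $d$ and $d'$ produces a vertex of degree $d+d'-2$. This is 7 where $H$ meets $A$, and 6 where $A$ meets $C$.

Each piece is a full subcomplex of a flag triangulation, and the gluing cycles are separating and chordless. So every 3-cycle lies in one piece and bounds a face. Hence $T_h$ is flag.

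The copies of $C$ form $10h+2>24$ disjoint caps. By Proposition 4.5 and Lemma 2.4, there is no admissible labelling. ∎

### 5.2. A Kulikov triangulation with 24 tails

Let $\mathcal C$ be $\mathbb R^2$ with its integral-affine structure changed along the positive horizontal axis, so that the coordinates $(s,t)$ below the axis continue above it as $(s+t,t)$. This is the $I_1$ singularity.

A smooth complete fan containing $(1,0)$, viewed in $\mathcal C$, has the label of that ray raised by one and all other labels unchanged. So $\mathcal C$ is the local model at any vertex whose cycle comes from a toric cycle by one internal blow-up.

**Lemma 5.4.** *There is a unimodularly triangulated disc in $\mathcal C$ whose interior vertices form a tail $cuv$. The vertex $v$ is the origin and has charge 1, while $c$ and $u$ are toric.*

*Proof.* Take $v=(0,0)$ and
$$u=(1,0),\quad y=(0,1),\quad z=(-1,1),\quad x=(2,-3),\quad c=(1,-1).$$
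These five vectors, in this order, form a smooth complete fan.

The rays through $x,y,z$ cut $\mathcal C$ into three strictly convex planar sectors. Two of them contain the unimodular triangles $vyz$ and $vzx$. In the third, use the chart coming from the lower half-plane, in which $y=(1,1)$. There the triangle $vxy$ is the union of the five unimodular triangles
$$vxc,\quad vcu,\quad vuy,\quad cxu,\quad uxy .$$
The resulting disc is bounded by $xyz$, and $c,u,v$ have degrees $3,4,5$. ∎

**Proposition 5.5.** *Some Kulikov triangulation contains 24 tails.*

*Proof.* Label the 3-fold subdivision of the octahedron as follows. On each of the 24 edges at the six original vertices, put 0 at the original vertex and 2 at the other end. Put 1 everywhere else. The resulting cycles are $(0,0,0,0)$, $(1,1,1,1,1,1)$ and, at 24 vertices, $(2,1,1,1,1,1)$. So the labelling is admissible, and it defines an integral-affine sphere with 24 singular points modeled on $\mathcal C$.

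Take the $3r$-fold subdivision of this sphere and rescale so that the new faces are unimodular. The cycles at the old vertices are unchanged, and the new vertices are toric.

Around each singular point, let $N$ be the subcomplex spanned by the vertices at graph distance at most $r$. These 24 discs are disjoint. Each is the $r$-fold dilate in $\mathcal C$ of a fixed star-shaped polygon.

For $r$ large and divisible enough, the disc of Lemma 5.4 lies in the interior of $N$, and the rays through $x,y,z$ meet $\partial N$ in lattice points. These rays cut the rest of $N$ into three simple lattice polygons, each contained in a planar sector. Triangulate each polygon using all its lattice points. The triangles so obtained are unimodular. Do this at all 24 singular points.

The result is a simplicial complex. Indeed, two vertices in a planar sector are joined by at most one edge in it, and any two sectors meet only along a ray. Also, no edge outside $N$ joins two vertices of $\partial N$.

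Formula (2.1) now gives an admissible labelling, with 24 vertices of charge 1 and all others toric. Each $N$ contains a tail. ∎

## 6. Counting Kulikov triangulations

Let $t(n)$ be the number of isomorphism classes of triangulations with $n$ vertices, and let $k(n)$ be the number of Kulikov ones. Put $\gamma=256/27$.

Tutte [Tu] proved that the number of rooted triangulations with $n$ vertices is asymptotic to a constant multiple of $n^{-5/2}\gamma^n$. A triangulation has at most $12n$ rootings and at most $12n$ automorphisms. Hence there are constants $c_1,c_2>0$ with
$$c_1n^{-7/2}\gamma^n\le t(n)\le c_2\gamma^n. \tag{6.1}$$

The next proof is an instance of the pattern insertion argument that goes back to Kesten [Ke]. See [RW] for results of this type on triangulations.

**Proposition 6.1.** *One has*
$$\limsup_{n\to\infty}\Big(\frac{k(n)}{t(n)}\Big)^{1/n}\le\big(1+6\gamma^{-3}\big)^{-2}=0.9860\ldots$$

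*Proof.* Let $n\ge7$. Fix one representative $T$ of each Kulikov class with $n$ vertices. Choose $m$ of its $2n-4$ faces and insert a tail into each. This gives
$$k(n)\binom{2n-4}{m}6^m$$
triangulations $T'$ with $n+3m$ vertices, counted with repetition.

We claim that each $T'$ has at most $m+24$ tails. By Lemma 4.2, a tail $cuv$ of $T'$ other than the inserted ones consists of vertices of $T$. These are pairwise adjacent in $T$, and their degrees in $T$ are at most $3,4,5$. In particular $c$ has degree 3 in $T$.

If $u$ or $v$ had degree 3 in $T$, then $T$ would have 4 vertices. If both had degree 4, then $T$ would have 5 vertices. So $cuv$ is already a tail of $T$. By Lemmas 2.4 and 4.2 and Proposition 4.3, $T$ has at most 24 tails. This proves the claim.

Given $T'$, the set of inserted tails can therefore be chosen in at most $\binom{m+24}{24}$ ways. That set determines $T$, and it determines the insertions up to an automorphism of $T$. Hence
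$$k(n)\binom{2n-4}{m}6^m\le12n\binom{m+24}{24}\,c_2\gamma^{n+3m}.$$
Divide by $\gamma^{3m}$ and sum over $0\le m\le2n-4$. We obtain
$$k(n)\big(1+6\gamma^{-3}\big)^{2n-4}=O\big(n^{26}\gamma^n\big).$$
The lower bound in (6.1) completes the proof. ∎

Nevertheless, there are exponentially many Kulikov triangulations.

**Proposition 6.2.** *One has $\limsup k(n)^{1/n}>1$.*

*Proof.* Take the $r$-fold subdivision of the icosahedron, with $n=10r^2+2$ vertices. Giving every oriented edge the label 1 is admissible. For some $\epsilon>0$ and all large $r$, we can choose $\epsilon n$ edges whose quadrilaterals of adjacent faces have only vertices of degree 6 and lie at pairwise distance at least 2.

Flip any subset of these edges. At the two ends of a removed edge, perform a corner blow-down. At the two ends of the new edge, perform a corner blow-up. The labelling remains admissible.

The new edges are exactly those joining two vertices of degree 7. So the resulting triangulation determines the subset up to an automorphism of the original one. Hence $k(n)\ge2^{\epsilon n}/(12n)$. ∎

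## 7. Proof of the main theorems

*Proof of Theorem 1.2.* The criterion in (1) follows from Propositions 2.3 and 3.2.

A certificate that $T$ is Kulikov consists of a labelling within the stated bounds, together with a construction of the cycle at each vertex. By §3.1, this cycle is either $(-1,-1,-1)$ or is obtained from a configuration of type (B) or (S) by corner and internal blow-ups. The number of blow-ups at $v$ is
$$\deg v+Q(v)-4\le\deg v+20 .$$
So the certificate has polynomial size and can be checked in polynomial time. This proves (1).

Part (2) is Proposition 5.3, and part (3) follows from Proposition 6.1. ∎

*Proof of Theorem 1.3.* A triangulation with at most 6 vertices has at most 8 faces. Otherwise its tails are disjoint by Lemma 4.2, and each contains a non-toric vertex by Proposition 4.3. Lemma 2.4 gives the bound 24, and Proposition 5.5 shows that it is attained. ∎
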